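\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Uniqueness of the cigar]{Ancient Ricci flows on $\R^2$: a maximum principle proof of the uniqueness of the cigar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Daskalopoulos and Sesum that a complete eternal solution of $u_t=\Delta\log u$ on $\R^2$ with bounded curvature and finite width is a cigar soliton. A Cheng--Yau estimate shows that the potential $-\log u$ has bounded gradient, and a Bernstein argument then shows that $1/u$ is a quadratic polynomial. Both steps use the same barrier. The proof applies to every complete nonconstant ancient solution, with no assumption on the curvature or the width.
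\end{abstract}

\maketitle

\section{Introduction}

We study smooth positive solutions of
\begin{equation}\label{eqn-u}
u_t=\Delta\log u \qquad \mbox{on } \R^2\times(-\infty,T),
\end{equation}
where $T\le\infty$. Such solutions are called \emph{ancient}, and \emph{eternal} if $T=\infty$. The equation says that the metrics $g(t)=u(\cdot,t)\,|dx|^2$, whose scalar curvature is $R=-u^{-1}\Delta\log u$, move by the Ricci flow $g_t=-Rg$.

Daskalopoulos and Sesum \cite{DS} classified the eternal solutions for which every $g(t)$ is complete, has bounded curvature and has finite width. The \emph{width} of $g$ is
$$\inf_F\ \sup_c\ \mathrm{Length}_g\{F=c\},$$
where $F$ ranges over the continuous proper functions $\R^2\to[0,\infty)$. The purpose of this paper is to give a simpler proof of their theorem, in the following stronger form.

\begin{thm}\label{thm-main}
Let $u$ be a smooth positive solution of \eqref{eqn-u} such that $g(t)$ is complete for every $t<T$. Then either $u$ is constant, or $u$ is a cigar soliton,
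\begin{equation}\label{eqn-cigar}
u(x,t)=\frac{2}{\beta\,(|x-x_0|^2+\delta\,e^{2\beta t})},\qquad x_0\in\R^2,\quad \beta,\delta>0.
\end{equation}
If some $g(t)$ has finite width, then \eqref{eqn-cigar} holds.
\end{thm}

Hamilton \cite{H2} treated eternal solutions whose curvature attains its supremum over space-time. The proof in \cite{DS} integrates Hamilton's Harnack inequality for $R$ over large discs and shows that the boundary terms tend to zero. This requires two-sided bounds for $u$ and derivative estimates at infinity, which are obtained from Perelman's pseudolocality theorem, the Chen--Zhu uniqueness theorem, the theory of maximal solutions and the Brezis--Merle inequality. Chu \cite{Chu} showed, using work of Shi and Ni--Tam, that a nonflat solution with bounded curvature always has finite width.

The shortest earlier treatment that we know of is Chow's note \cite{Chow}. It condenses the integral identity and handles the boundary terms by convergence to a cylinder. It quotes the lower bound for $u$ from \cite{DS}, and it relies on the Harnack inequality, Shi's derivative estimates, an injectivity radius bound, a compactness theorem and the classification of steady solitons.

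Our proof uses none of these tools, and no integral identity. The potential $f=-\log u$ solves the heat equation of $g(t)$. In Section \ref{sec-est} we show that $f$ is bounded above by a linear function of the distance, and deduce that $|\nabla f|$ is bounded uniformly as $t\to-\infty$. In Section \ref{sec-proof} we show that this bound forces the trace-free Hessian of $f$ to vanish. Formula \eqref{eqn-cigar} can then be read off directly.

\smallskip
\noindent{\bf Remarks:}
\begin{enumerate}[(i)]
\item Apart from Bochner's formula, we quote two general facts. The first is Laplacian comparison: on a complete surface of nonnegative curvature, the distance $d$ from a point satisfies $\Delta_g d\le 1/d$ away from that point and its cut locus. The second is that every smooth complete ancient Ricci flow, with or without bounded curvature, has $R\ge0$ \cite[Corollary 2.5]{Chen}. The sign of $R$ is also the starting point of \cite{DS}, and it is a hypothesis in \cite{Chow}.

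\item Our contribution is the route to the theorem; the individual techniques are classical. Lemma \ref{lem-mp} uses a Keller--Osserman barrier \cite{K,O} and Calabi's trick \cite{Ca}. Lemma \ref{lem-grad} is a version of the gradient estimates of Cheng--Yau \cite{CY} and Li--Yau \cite{LY}; see \cite{BCP} for such estimates along the Ricci flow. Proposition \ref{prop-lower} is the lower bound of \cite[Proposition 2.4]{DS}. We prove it afresh, but the idea of removing a logarithm by subharmonicity appears there. The evolution equations for the gradient and the trace-free Hessian of $f$ go back to Hamilton \cite{H1}. On the sphere, Daskalopoulos, Hamilton and Sesum \cite{DHS} also work with the pressure $1/u$. They derive an analogue of Proposition \ref{prop-grad} from the Harnack inequality, and they apply the maximum principle to a quantity that vanishes on the model solutions.
\end{enumerate}

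\section{A priori estimates}\label{sec-est}

From now on $u$ is as in Theorem \ref{thm-main}. The aim of this section is to bound $|\nabla f|$ on $\R^2\times(-\infty,t_0]$ for each $t_0<T$.

We write $D$ and $\Delta$ for the Euclidean gradient and Laplacian, and $\nabla$ for the covariant derivative of $g(t)$. Norms and inner products of covariant derivatives are taken in $g(t)$. Thus $|\nabla\phi|^2=u^{-1}|D\phi|^2$ and $\Delta_g=u^{-1}\Delta$. Put $\Box=\partial_t-\Delta_g$. By \eqref{eqn-u} and Remark (i),
\begin{equation}\label{eqn-f}
f_t=\Delta_g f=R\ge0 .
\end{equation}
In particular, $u$ is nonincreasing in $t$. Along the Ricci flow, the curvature term in Bochner's formula cancels against the time derivative of the metric. So for every smooth function $\phi$,
\begin{equation}\label{eqn-bochner}
\Box|\nabla\phi|^2=-2|\nabla^2\phi|^2+2\langle\nabla\phi,\nabla\Box\phi\rangle .
\end{equation}

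For $x_0\in\R^2$, $t_0<T$ and $r>0$, let
$$Q_r(x_0,t_0)=\{x:\ \dist_{g(t_0)}(x_0,x)\le r\}\times(-\infty,t_0].$$
The first factor is compact, by completeness. We begin with a maximum principle on these cylinders.

\begin{lem}\label{lem-mp}
Let $Y$ be continuous on $Q_r(x_0,t_0)$. Suppose that, wherever $Y>0$, it is smooth and satisfies
$$\Box Y\le -Y^2+2\sqrt Y\,|\nabla Y| .$$
Then $Y(x_0,t_0)\le 256/r^2$.
\end{lem}

\begin{proof}
Let $d=\dist_{g(t_0)}(x_0,\cdot)$ and $\eta=r^2-d^2$. For $\tau<t_0$ define
$$Z=\frac{256\,r^2}{\eta^2}+\frac{4}{t-\tau}\qquad\mbox{on } \{d<r\}\times(\tau,t_0].$$
It suffices to prove that $Y<Z$, since we can then let $\tau\to-\infty$.

Suppose this fails. The function $Y$ is bounded on $\{d\le r\}\times[\tau,t_0]$, while $Z\to\infty$ as $d\to r$ or $t\to\tau$. Hence there is a point $(\bar x,\bar t)$ at which $Y=Z$, with $Y\le Z$ for $t\le\bar t$.

We may assume that $\eta$ is smooth near $\bar x$ and that, in the metric $g(t_0)$,
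\begin{equation}\label{eqn-eta}
|\nabla\eta|^2\le4r^2,\qquad \Delta_g\eta\ge-6\qquad\mbox{at }\bar x .
\end{equation}
This is clear if $\bar x=x_0$. Otherwise, let $y$ be the midpoint of a minimizing geodesic from $x_0$ to $\bar x$, and replace $d$ near $\bar x$ by $\frac12d(\bar x)+\dist_{g(t_0)}(y,\cdot)$. This function is at least $d$ and equals $d$ at $\bar x$, so $Z$ still touches $Y$ from above. It is smooth near $\bar x$, and its Laplacian at $\bar x$ is at most $2/d(\bar x)$. This gives \eqref{eqn-eta}.

Passing from $g(t_0)$ to $g(\bar t)$ multiplies both left-hand sides in \eqref{eqn-eta} by the factor $u(\bar x,t_0)/u(\bar x,\bar t)\in(0,1]$. So \eqref{eqn-eta} holds in $g(\bar t)$ as well. At $(\bar x,\bar t)$ we therefore have $Z_t\ge-\frac14Z^2$ and
\begin{gather*}
|\nabla Z|\le\frac{1024\,r^3}{\eta^3}\le\frac14Z^{3/2},\\
\Delta_gZ=\frac{256\,r^2}{\eta^4}\left(6|\nabla\eta|^2-2\eta\,\Delta_g\eta\right)\le\frac{256\cdot36\,r^4}{\eta^4}\le\frac15Z^2 .
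\end{gather*}
At the same point $Y=Z>0$, $\nabla Y=\nabla Z$ and $\Box Z\le\Box Y$. Hence
$$-\tfrac9{20}Z^2\le\Box Z\le\Box Y\le-Z^2+2\sqrt Z\,|\nabla Z|\le-\tfrac12Z^2,$$
a contradiction.
\end{proof}

\begin{lem}\label{lem-grad}
Let $h$ be smooth and positive on $Q_r(x_0,t_0)$, with $h_t=\Delta_gh\le0$. Then $|\nabla h|\le16\,h/r$ at $(x_0,t_0)$.
\end{lem}

\begin{proof}
Put $\phi=-\log h$ and $Y=|\nabla\phi|^2$. Then $\Box\phi=-Y$ and $\Delta_g\phi=Y-h^{-1}\Delta_gh\ge Y$. Thus $2|\nabla^2\phi|^2\ge(\Delta_g\phi)^2\ge Y^2$, and \eqref{eqn-bochner} gives
$$\Box Y\le-Y^2-2\langle\nabla\phi,\nabla Y\rangle\le-Y^2+2\sqrt Y\,|\nabla Y|.$$
Now apply Lemma \ref{lem-mp}.
\end{proof}

We use this estimate twice, first for $\log|x|$ and then for a constant minus $f$.

\begin{prop}\label{prop-lower}
For every $t_0<T$ there is $\kappa>0$ such that
\begin{equation}\label{eqn-lower}
u(x,t)\ge\frac{\kappa^2}{(1+|x|)^2}\qquad\mbox{on }\R^2\times(-\infty,t_0].
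\end{equation}
\end{prop}

\begin{proof}
Since $u$ is nonincreasing in $t$, it is enough to consider $t=t_0$. Fix $r>0$ smaller than the $g(t_0)$-distance between the circles $|x|=1$ and $|x|=2$. On $\{|x|>1\}$ the function $s=\log|x|$ is positive and satisfies $s_t=\Delta_gs=0$. So Lemma \ref{lem-grad} gives $|\nabla s|\le16s/r$ for $|x|\ge2$. As $|\nabla s|^2=e^{f-2s}$, this reads
$$f-2s\le2\log(16s/r)\qquad\mbox{for }|x|\ge2.$$
Hence, for every $\e>0$, the function $f-(2+\e)s$ tends to $-\infty$ as $|x|\to\infty$. It is subharmonic by \eqref{eqn-f}, so its maximum over $\{|x|\ge2\}$ is attained on $|x|=2$. Letting $\e\to0$, we find that $f-2s=-\log(|x|^2u)$ is bounded above on $\{|x|\ge2\}$. Since $u(\cdot,t_0)$ is positive and continuous on $\{|x|\le2\}$, \eqref{eqn-lower} follows.
\end{proof}

\begin{prop}\label{prop-grad}
With $t_0$ and $\kappa$ as above, $|\nabla f|\le32/\kappa$ on $\R^2\times(-\infty,t_0]$.
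\end{prop}

\begin{proof}
Let $\sigma(x)=2\log\big((1+|x|)/\kappa\big)$. By \eqref{eqn-lower}, for every $t\le t_0$ we have $f(\cdot,t)\le\sigma$, and $\sigma$ is $(2/\kappa)$-Lipschitz with respect to $g(t)$. Fix $\bar x\in\R^2$ and $\bar t\le t_0$. For any $r>0$ it follows that
$$h=1+\sigma(\bar x)+\frac{2r}{\kappa}-f\ \ge\ 1\qquad\mbox{on }Q_r(\bar x,\bar t).$$
Moreover $h_t=\Delta_gh=-R\le0$. By Lemma \ref{lem-grad},
$$|\nabla f|(\bar x,\bar t)\le\frac{16}{r}\Big(1+\sigma(\bar x)+\frac{2r}\kappa-f(\bar x,\bar t)\Big).$$
Let $r\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Let $p=1/u=e^f$ be the pressure. Then $\Delta_g=p\,\Delta$, and \eqref{eqn-f} becomes
\begin{equation}\label{eqn-p}
p_t=p\,\Delta p-|Dp|^2=Rp .
\end{equation}
Let $z$ be the standard complex coordinate on $\R^2$. With subscripts denoting partial derivatives, set
$$q=p_{zz}=\tfrac14\,(p_{11}-p_{22}-2i\,p_{12}).$$
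We will show that $q\equiv0$, using two differential inequalities.

\begin{lem}\label{lem-q}
We have $\Box|\nabla f|^2\le-|q|^2$ everywhere, and $\Box|q|\le0$ wherever $q\ne0$.
\end{lem}

\begin{proof}
In the metric $g=e^{-f}|dx|^2$,
$$\nabla_j\nabla_kf=f_{jk}+f_jf_k-\tfrac12|Df|^2\delta_{jk}=p^{-1}p_{jk}-\tfrac12|Df|^2\delta_{jk}.$$
So the trace-free part of $\nabla^2f$ has squared $g$-norm $\frac12(p_{11}-p_{22})^2+2p_{12}^2=8|q|^2$. Since $\Box f=0$, formula \eqref{eqn-bochner} gives $\Box|\nabla f|^2\le-16|q|^2$, which implies the first inequality.

For the second, write \eqref{eqn-p} as $p_t=4(p\,p_{z\bar z}-p_zp_{\bar z})$. Differentiating in $z$ gives $(p_z)_t=4(p\,q_{\bar z}-p_{\bar z}\,q)$. Differentiating again gives
\begin{align*}
q_t&=4\,(p\,q_{z\bar z}+p_z\,q_{\bar z}-p_{\bar z}\,q_z-p_{z\bar z}\,q)\\
&=p\,\Delta q+2i\,D^\perp p\cdot Dq-q\,\Delta p,
\end{align*}
where $D^\perp p=(-p_2,p_1)$. Near a point where $q\ne0$, write $q=|q|e^{i\theta}$, multiply the equation by $e^{-i\theta}$ and take real parts. Since $\Delta p=p^{-1}|Dp|^2+R$ by \eqref{eqn-p}, we obtain
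\begin{align*}
\Box|q|&=-|q|\,\big(p\,|D\theta|^2+2\,D^\perp p\cdot D\theta+\Delta p\big)\\
&=-|q|\,\big(p^{-1}|p\,D\theta+D^\perp p|^2+R\big)\le0. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $t_0<T$. By Proposition \ref{prop-grad} there is a constant $K$ with $|\nabla f|^2\le K$ on $\R^2\times(-\infty,t_0]$. On this set, for $\e>0$, consider the continuous function
$$Y=\e\,|q|-\e^2\big(K-|\nabla f|^2\big)\le\e\,|q|.$$
Wherever $Y>0$ we have $q\ne0$. There $Y$ is smooth, and Lemma \ref{lem-q} gives
$$\Box Y\le-\e^2|q|^2\le-Y^2 .$$
Applying Lemma \ref{lem-mp} at an arbitrary point and letting $r\to\infty$, we get $Y\le0$. Hence $|q|\le\e K$. Since $\e$ and $t_0$ are arbitrary, $q\equiv0$.

Thus $p_{12}=0$ and $p_{11}=p_{22}$. It follows that all third spatial derivatives of $p$ vanish, and that
$$p=a(t)\,|x|^2+b(t)\cdot x+c(t).$$
Equation \eqref{eqn-p} now reads $p_t=4ac-|b|^2$. So $a$ and $b$ are constant, and $a\ge0$ because $p>0$. If $a=0$, positivity forces $b=0$. Then $p_t=0$ and $u$ is constant. If $a>0$, complete the square to write $p=a\,(|x-x_0|^2+\gamma(t))$ with $\gamma>0$. Then $\gamma'=4a\gamma$, so $\gamma=\delta e^{4at}$ with $\delta>0$. This is \eqref{eqn-cigar} with $\beta=2a$.

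It remains to check that a constant $u$ gives infinite width. Let $F:\R^2\to[0,\infty)$ be continuous and proper, let $\rho>0$, and choose $\lambda>\max_{|x|\le\rho}F$. The level set $\{F=\lambda\}$ lies in $\{|x|>\rho\}$ and meets every ray from the origin. Radial projection maps it onto the circle $|x|=\rho$ without increasing length, so its $g$-length is at least $2\pi\rho\sqrt u$. As $\rho$ and $F$ are arbitrary, the width is infinite.
\end{proof}

\end{document}
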